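\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\diag{\mathrm{diag}}
\newcommand{\stm}[1]{\par\vspace{.1in}\noindent{\bf #1}}
\newcommand{\prf}[1]{\par\vspace{.1in}{\em #1}}
\newcommand{\eop}{\hfill$\Box$\par\vspace{.1in}}
\title{On the poles of the Rogers--Ramanujan\\ continued fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We consider the Rogers--Ramanujan continued fraction $H_q(z)$ with
$|q|=1$. Whenever $q$ is not a root of unity, no subsequence of its
convergents converges locally uniformly in the unit disc off the poles
of $H_q$. Thus all these functions are counterexamples to the
Baker--Gammel--Wills conjecture; Lubinsky proved this for a special
value of $q$. The reason is that the set of poles of $H_q$ is never
symmetric with respect to a line through the origin.

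MSC Primary: 41A21, 30B70, 30D35, 39A13.
\end{abstract}

In \cite{L} Lubinsky used the continued fraction
\begin{equation}\label{cf}
H_q(z)=1+\cfrac{qz}{1+\cfrac{q^2z}{1+\cdots}}\,,\qquad
q=e^{2\pi i\tau},\quad 0<\tau<1,
\end{equation}
to disprove the conjecture of Baker, Gammel and Wills \cite{BGW}.
This conjecture of 1961 said that if a function is meromorphic in the
unit disc and analytic at $0$, then some subsequence of its diagonal
Pad\'e approximants converges to it locally uniformly off the poles.
The diagonal approximants of $H_q$ are among the convergents of
(\ref{cf}). Lubinsky proved that for $\tau=2/(99+\sqrt5)$ every
subsequence of convergents fails, already in the disc $|z|<0.46$.
Numerical evidence had been given in \cite{KL}.

Soon afterwards Buslaev \cite{B1} found an algebraic counterexample.
The fraction (\ref{cf}) with rational $\tau$ was studied in \cite{BB}.
For arbitrary irrational $\tau$, Buslaev \cite{B2} proved that it
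converges in the unit disc outside the circles centered at $0$ which
pass through the poles. For several related $q$-series with $|q|=1$,
such as the partial theta function, the conclusion of the conjecture
is true \cite{LS}, \cite[\S2]{L}.

Lubinsky observed \cite[after Corollary 2.5]{L} that $H_q$ gives a
counterexample provided that its set of poles differs from every
rotation of the complex conjugate set. He verified this for his special
$q$, and the general case was left open. The difficulty is that there
is no formula for the poles.

Here we settle this question for {\em all} irrational $\tau$
(Theorems 1 and $1'$). No individual pole is computed. The asymmetry
is derived from the behavior of $H_q$ near the unit circle, which is
described in Theorem~2. The proof of Theorem~2 is based on an exact
relation, Theorem~3, between the fractions with parameters $\tau$ and
$1/\tau$.

Let us fix the notation. We write $e(u)=e^{2\pi iu}$. The norm of a
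vector or a matrix is the Euclidean norm of its entries, and $M\cdot w$
is the fractional linear action of a matrix $M$ on the sphere. Letters
$c,C$ stand for various positive constants. Put
$$A(z)=\begin{pmatrix}1&z\\1&0\end{pmatrix},\qquad
R_n(z)=A(qz)A(q^2z)\cdots A(q^nz)\cdot\infty .$$
So $R_0=\infty$, and $R_1=1,\ R_2=1+qz,\ldots$ are the convergents of
(\ref{cf}). By Worpitzky's theorem they converge uniformly for $|q|=1$,
$|z|\leq 1/5$, so $H_q(z)$ is continuous in $(q,z)$ on this set.
{}From now on $\tau$ is irrational.

\stm{Theorem of Lubinsky and Buslaev} (\cite[Theorem 2.2]{L}, \cite{B2}).
{\em The function $H_q$ is meromorphic in the unit disc, and has no
meromorphic continuation across any arc of the unit circle.}
\vspace{.1in}

Let $P$ be the set of poles of $H=H_q$, and $\overline P$ its complex
conjugate.

\stm{Theorem 1.} {\em Let $\tau$ be irrational. For every subsequence of
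$(R_n)$ there are infinitely many points of the unit disc which are not
poles of $H_q$, but are limits of poles of a further subsequence.
In particular, $H_q$ is a counterexample to the Baker--Gammel--Wills
conjecture.}
\vspace{.1in}

We will obtain this from

\stm{Theorem $\mathbf{1'}$.} {\em If $\tau$ is irrational and $|\beta|=1$,
then the set $\beta\overline P\setminus P$ is infinite.}
\vspace{.1in}

The function $H$ satisfies the equation
\begin{equation}\label{ric}
F(z)=1+qz/F(qz)=A(qz)\cdot F(qz).
\end{equation}
A second solution is
$$K(z)=K_q(z)=-z/H_{\overline q}(z)=1-H_{\overline q}(qz),
\quad\mbox{where}\quad H_{\overline q}(z)=\overline{H_q(\overline z)}.$$
Its set of poles is $q^{-1}\overline P$, and it also has no continuation
beyond the disc. As points of the sphere,
\begin{equation}\label{trans}
H(z)\neq K(z),\qquad |z|<1.
\end{equation}
Indeed, $H(0)=1$ and $K(0)=0$, while equality at a point $z\neq0$ would
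spread by (\ref{ric}) to all points $q^nz$ and give $H\equiv K$.

Theorem 1 follows from Theorem $1'$ and the next statement, which for
almost all $\tau$ is contained in \cite[Theorem 2.4]{L}.

\stm{Proposition.} {\em If $q^{-n-1}\to\beta$ along a sequence of indices
$n\to\infty$, then every point $w\in\beta\overline P\setminus P$ is a limit
of poles of these $R_n$.}

\prf{Proof.} Induction using (\ref{ric}) gives
\begin{equation}\label{Fn}
F_n(z):=\frac{R_n(z)-H(z)}{R_n(z)-K(z)}
=\prod_{j=1}^n\frac{K(q^jz)}{H(q^jz)}.
\end{equation}
For a solution of (\ref{ric}), the zeros $z\neq0$ of $F(qz)$ are the poles
of $F(z)$, with the same multiplicities. So the divisor of the product
telescopes. Apart from the origin, the poles of $K(z)$ and $H(q^nz)$
enter it as zeros, and the poles of $H(z)$ and $K(q^nz)$ enter as poles.
Let $w=\beta\overline p$, $p\in P$. The point $w_n=q^{-n-1}\overline p$
is a pole of $K(q^nz)$. It is not a pole of $H(q^nz)$ by (\ref{trans}),
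and it is a pole of $K$ for only finitely many $n$. Thus for large $n$
the function $F_n$ has a pole at $w_n$, and $w_n\to w$.

Take a circle $|z|=r$ disjoint from $P$, with $|w|<r<1$. The average of
$\log|K/H|$ over it is $\log r<0$, by Jensen's formula. As the points
$q^j$ are uniformly distributed, $F_n\to0$ uniformly on this circle.
We multiply $F_n$ by the monic polynomial whose zeros are its poles in
$|z|<r$ (the degree is bounded), and apply the Maximum Principle.
It follows that $F_n\to0$, and hence $R_n\to H$, uniformly on every
sufficiently small circle around $w$. If infinitely many $R_n$ had no
poles inside such a circle, they would converge to $H$ uniformly inside.
By (\ref{trans}) and (\ref{Fn}), the corresponding $F_n$ would then be
bounded in a fixed neighborhood of $w$, which is not so.
\eop

We use the standard notation of Nevanlinna theory \cite{H}, with the
characteristic $T$ in the Ahlfors--Shimizu form, and write
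$f^\#=|f'|/(1+|f|^2)$. A function $f$ meromorphic in the unit disc is
called {\em normal} if $(1-|z|)f^\#(z)$ is bounded. The compositions of
such $f$ with holomorphic maps of a given region into the disc form a
normal family. We say that $\tau$ is of {\em bounded type} if its partial
quotients are bounded.

\stm{Theorem 2.} {\em If $\tau$ is not of bounded type, then $H_q$ is not
normal. If $\tau$ is of bounded type, then
\begin{equation}\label{growth}
T(r,H_q)\geq c\log\frac{1}{1-r}
\end{equation}
for some $c>0$ and all $r$ close to $1$.}
\vspace{.1in}

We first show how this implies the asymmetry. The counting argument
below is a variant of the known one for functions in the plane which
share pairs of values, see \cite{CG}.

\prf{Proof of Theorem $1'$.} Suppose that $\beta\overline P\setminus P$ is
finite. The sets $P$ and $\beta\overline P$ have equally many points on
each circle $|z|=r$, so they coincide in an annulus $r_0<|z|<1$.
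Put $\gamma=1/(q\beta)$. Then $H(z)$ and $K(\gamma z)$ have the same poles
in this annulus. By (\ref{ric}), the equation $F(z)=R_n(z)$ is equivalent
to $F(q^nz)=\infty$. So for every $n\geq0$,
\begin{equation}\label{share}
H(z)=R_n(z)\quad\Longleftrightarrow\quad K(\gamma z)=R_n(\gamma z),
\qquad r_0<|z|<1.
\end{equation}

We claim that there are holomorphic maps $\varphi_j$, converging to a
constant $z_0$ with $|z_0|=1$, such that the locally uniform limits
$$h=\lim H(\varphi_j),\qquad g=\lim K(\gamma\varphi_j)$$
exist, and one of the following holds:

(i) $h$ and $g$ are defined in the plane, and are not both constant;

(ii) $h$ and $g$ are normal in the unit disc, and
$T(r,h)\geq c\log(1/(1-r))$ on a sequence $r\to1$.

If $H$ is not normal, we get (i) by applying the usual rescaling lemma
\cite{LP,Br} to the map $z\mapsto(H(z),K(\gamma z))$.

Let $H$ be normal. Then $K$ is normal, and (\ref{growth}) holds by
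Theorem~2. Put $f(u)=H(e(u))$ and $\rho(u)=(\Im u\,f^\#(u))^2$. The function
$\rho$ is bounded, and
$$T(e^{-2\pi t},H)\leq C+2\int_t^1\!\!\int_0^1\rho(x+iy)\,\frac{dx\,dy}{y}.$$
So the average of $\rho$ with respect to $dx\,dy/y$ over the rectangle
$0<x<1$, $e^{-L}<y<1/L$ is at least $c$ for large $L$. The functions
$\zeta\mapsto f(x+y\zeta)$ belong to the compact space of maps $h$ of the
upper half-plane to the sphere with $\Im\zeta\,h^\#(\zeta)\leq C$. Transfer
the normalized measure $dx\,dy/y$ from the rectangle to this space, and
let $\nu$ be a weak limit as $L\to\infty$. For fixed $\zeta$, the
substitution $x+iy\mapsto x+y\zeta$ preserves $dx\,dy/y$, with $x$ taken
modulo $1$, and shifts $\log y$ by a constant. Therefore
$\int(\Im\zeta\,h^\#(\zeta))^2d\nu(h)$ is a positive number independent of
$\zeta$. After a conformal map of the half-plane onto the disc this gives
$$\int T(r,h)\,d\nu(h)=c\log\frac1{1-r^2},\quad\mbox{while}\quad
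T(r,h)\leq C\log\frac1{1-r^2}.$$
By Fatou's lemma, some $h$ in the support of $\nu$ has the growth
required in (ii). It is a limit of functions $f(x_j+y_j\zeta)$ with
$y_j\to0$, and passing to a subsequence proves the claim.

We apply the Second Main Theorem to $h$ and $g$. In case (ii) we need an
error term which does not grow with the number of values. For a function
$f$ and values $w_i$, this term is
$m(r,f'/f)+m(r,\sum f'/(f-w_i))+O(1)$, see \cite[Theorem 2.1]{H}.
The estimate of Gol'dberg and Grinshtein \cite[Ch.~3]{CY},
$$\int_0^{2\pi}\left|\frac{f'}{f}(re^{i\theta})\right|^{1/2}d\theta
=O\left(\left(\frac{1+T((1+r)/2,f)}{1-r}\right)^{1/2}\right),$$
and the concavity of the logarithm show that for normal $f$ it does not
exceed $(2+o(1))\log(1/(1-r))$. So in both cases at least one of the
functions $h,g$ omits only finitely many values.

Put $a_n=R_n(z_0)$ and $b_n=R_n(\gamma z_0)$. The equality $a_n=a_{n+m}$
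means that $q^nz_0$ is a pole of $R_m$. For fixed $m\geq1$ this can happen
for only finitely many $n$. Hence
\begin{equation}\label{dens}
\mbox{every value occurs in $(a_n)$, and in $(b_n)$, with density zero.}
\end{equation}
If $h$ is non-constant, then by (\ref{share}) and Hurwitz's theorem,
$h(\zeta)=a_n$ implies $g(\zeta)=b_n$; the same is true with the roles of
$h$ and $g$ interchanged. In view of (\ref{dens}), both functions are
non-constant, and the $a_n$-points of $h$ are exactly the $b_n$-points of $g$.

Choose $2m+1$ indices $n$ for which the $a_n$ are finite and distinct, and
so are the $b_n$. Let $T(r)=\max\{T(r,h),T(r,g)\}$. The Second Main Theorem
gives
\begin{equation}\label{smt}
\sum\overline N(r,a_n,h)\geq(2m+1-C_0)T(r)
\end{equation}
on a sequence of $r$ with $T(r)\to\infty$, where $C_0$ does not depend on $m$.
There are polynomials $Q_0,Q_1$ of degree at most $m$, not both zero, such
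that $Q_0(a_n)+Q_1(a_n)b_n=0$ for the chosen $n$. The function
$Q_0(h)+Q_1(h)g$ vanishes at all points counted in (\ref{smt}), and its
characteristic is at most $(m+1)T(r)+O(1)$. For $m>C_0$ it must be
identically zero. So $g$ is a rational function of $h$. Similarly, $h$ is
a rational function of $g$, and thus $g=\Lambda\circ h$ with a fractional
linear $\Lambda$.

Now $b_n=\Lambda(a_n)$ whenever $h$ takes the value $a_n$. By (\ref{dens}),
this holds for some four consecutive indices $n,\ldots,n+3$. The
fractional linear map which sends $R_n(z),R_{n+1}(z),R_{n+2}(z)$ to
$-1,\infty,0$ sends $R_{n+3}(z)$ to $q^{n+2}z$. (For $n=0$ this map is
$w\mapsto qz/(w-1)-1$, and the general case follows on replacing $z$ by
$q^nz$.) So $q^{n+2}z_0=q^{n+2}\gamma z_0$, and $\gamma=1$.

Then (\ref{trans}) and (\ref{share}) show that the equations $H=R_n$ have no
solutions in our annulus. By Hurwitz's theorem $h$ omits all $a_n$, and $g$
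omits all $b_n$. This contradiction proves the theorem.
\eop

To prepare for Theorem 2, we pass to linear equations. Let
$$G_q(z)=\sum_{n=0}^\infty\frac{q^{n^2}z^n}{(q)_n},\qquad
(q)_n=(1-q)\cdots(1-q^n).$$
The numbers $\tau$ whose partial quotients do not exceed a given bound
form a compact set, on which $|1-q^n|\geq c/n$. Euler's identity
$$\sum_{n\geq0}\frac{z^n}{(q)_n}=\exp\sum_{n\geq1}\frac{z^n}{n(1-q^n)}$$
and Cauchy's inequalities show that the series $G_q$ converges locally
uniformly in the unit disc, uniformly for $\tau$ in such a set. We have
$G_q(z/q)=G_q(z)+zG_q(qz)$, and hence $H_q(z)=G_q(z)/G_q(qz)$.
For $\tau$ of bounded type and $\Im u>0$, put
$$U_\tau(u)=\begin{pmatrix}G_q(z)&-zG_{\overline q}(z/q)\\
G_q(qz)&G_{\overline q}(z)\end{pmatrix},\qquad z=e(u).$$
The ratios of the entries in the two columns are $H_q(z)$ and $K_q(z)$, and
\begin{equation}\label{U}
U_\tau(u-1)=U_\tau(u),\qquad U_\tau(u-\tau)=A(z)U_\tau(u)\,\diag(1,-1/z).
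\end{equation}
So $\det U_\tau$ has periods $1$ and $\tau$. It is therefore constant,
and equal to $1$.

Let $\tau'$ be the fractional part of $1/\tau$, and put $q'=e(\tau')$,
$z'=e(u/\tau)$ and $\sigma=(1+\tau)/2$.

\stm{Theorem 3.} {\em For every irrational $\tau\in(0,1)$ there is an
entire matrix function $B_\tau$ with determinant $1$, such that
\begin{equation}\label{Bbound}
\log\|B_\tau(u)\|\leq C(1+|u|^2)/\tau
\end{equation}
with an absolute constant $C$, and for $\Im u>0$
\begin{equation}\label{dual}
H_q(z)=B_\tau(u)\cdot K_{q'}(z'),\qquad K_q(z)=B_\tau(u)\cdot H_{q'}(z').
\end{equation}
If $\tau$ is of bounded type, then moreover
\begin{equation}\label{dualU}
U_\tau(u)=B_\tau(u)U_{\tau'}(u/\tau)D_\tau(u),
\end{equation}
where $D_\tau$ is an entire antidiagonal matrix whose non-zero entries have
moduli $\exp(\pm\pi(\Re u+\sigma)\Im u/\tau)$.}
\vspace{.1in}

The idea of renormalizing a difference equation by means of an entire
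solution is the monodromization method of V.~S.~Buslaev and Fedotov
\cite{BF}; an exact formula of this kind for the Maryland model is in
\cite{FS}. Integrals similar to the one below are split into products of
$q$-series and $q'$-series in \cite{GK}.

We use Faddeev's quantum dilogarithm \cite{F} in the normalization
\begin{equation}\label{phi}
\log\phi(s)=-\int\frac{e^{-(s+\sigma)w}\,dw}{4w\sinh(w/2)\sinh(\tau w/2)},
\qquad s\in(-2\sigma,0)+e^{\pi i/4}\R,
\end{equation}
the integral being over the line $-\pi i+e^{\pi i/4}\R$, from left to
right. The following properties are standard, see \cite[Appendix A]{AK}.
The function $\phi$ is meromorphic in the plane, with poles only at the
points $m+n\tau$, $m,n\geq0$. It tends to $1$ at infinity in every sector
$\epsilon\leq\arg s\leq\pi-\epsilon$, and
\begin{gather}
\phi(s-\tau)=(1-e(s))\phi(s),\qquad \phi(s-1)=(1-e(s/\tau))\phi(s),
\label{phi1}\\
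\phi(s)\phi(-2\sigma-s)=\eta\,e^{-\pi i(s+\sigma)^2/\tau},\qquad|\eta|=1.
\label{phi2}
\end{gather}
Letting $s\to0$ in (\ref{phi1}) we find
$-2\pi i\,\mathrm{res}_0\,\phi=\phi(-\tau)=\tau\phi(-1)$, so
$|\phi(-\tau)|=\sqrt\tau$ by (\ref{phi2}).

\prf{Proof of Theorem 3.} Define
$$\Psi(u)=\frac1{\phi(-\tau)}\int\phi(s)\,e\!\left(\frac{s^2+su}{\tau}\right)ds,
\qquad s=-\sigma+te^{\pi i/4},\quad -\infty<t<\infty.$$
On the line of integration in (\ref{phi}) we have
$|\sinh(\tau w/2)|\geq c\tau$ and $\Re((s+\sigma)w)=\pi t/\sqrt2$.
So $|\log\phi(s)|\leq C/\tau$ for $t\geq0$, and by (\ref{phi2}),
$\log|\phi(s)|\leq(C+\pi t^2)/\tau$ for $t\leq0$. Thus the integrand in
$\Psi$ is at most
$$\exp\left(\left(-\pi t^2+C(1+|t|)(1+|u|)\right)/\tau\right)$$
in modulus. It follows that $\Psi$ is entire, and
$\log|\Psi(u)|\leq C(1+|u|^2)/\tau$.

The integrand has Gaussian decay in every strip parallel to the contour,
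and no poles to the left of it. Using (\ref{phi1}) and shifting the
contour, we obtain
\begin{equation}\label{two}
\Psi(u-\tau)=\Psi(u)+z\Psi(u+\tau),\qquad
\Psi(u-1)=\Psi(u)+z'\Psi(u+1).
\end{equation}
Let $u\to\infty$ along the ray $\arg u=3\pi/4$. We move the contour across
the pole at $0$ to the parallel line through $\tau/2$, on which
$|e(su/\tau)|=e^{-\pi|u|/\sqrt2}$. This shows that $\Psi(u)\to1$ on this ray.

Now suppose that $\tau$ is of bounded type. Put
$$W(u)=\begin{pmatrix}\Psi(u)&\Psi(u+1)\\ \Psi(u+\tau)&\Psi(u+1+\tau)
\end{pmatrix},$$
and define $Y$ in the upper half-plane by
$W(u)=U_\tau(u)Y(u)U_{\tau'}(u/\tau)^T$. Equations (\ref{two}) mean that
$W(u-\tau)=A(z)W(u)$ and $W(u-1)=W(u)A(z')^T$. Together with (\ref{U})
they give
$$Y(u-\tau)=\diag(1,-z)Y(u),\qquad Y(u-1)=Y(u)\,\diag(1,-z').$$
The entry $Y_{11}$ has periods $1$ and $\tau$, and so does
$Y_{22}/\vartheta$, where $\vartheta(u)=e^{-\pi i(u+\sigma)^2/\tau}$.
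So these two functions are constants $c_1,c_2\in\C$. The entry $Y_{12}$ has
period $\tau$, hence is bounded on each horizontal line, and the shift
by $1$ multiplies its supremum on this line by $|z'|<1$. So $Y_{12}=0$,
and similarly $Y_{21}=0$.

The upper left entry of $W$ is therefore $\Psi=c_1X+c_2X^*$, where
$$X(u)=G_q(z)G_{q'}(z'),\qquad
X^*(u)=e^{-\pi i(u-\sigma)^2/\tau}\,\overline{X(2\sigma-\overline u)}.$$
On the ray $\arg u=3\pi/4$ we have $X\to1$ and $X^*\to0$, so $c_1=1$.
The operation $*$ is an antilinear involution which preserves entire
functions. Hence $(1-|c_2|^2)X=\Psi-c_2\Psi^*$ is entire. But $X$ has no
entire extension, because $X(u)/X(u+\tau)=H_q(e(u))$. We conclude that
$|c_2|=1$.

Let $\delta$ be an entire square root of $\det W=c_2\vartheta$, and
$$B_\tau=\delta^{-1}WJ,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Then (\ref{Bbound}) holds. As $U_{\tau'}^TJU_{\tau'}=J$, we have
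$B_\tau(u)U_{\tau'}(u/\tau)=U_\tau(u)\,\diag(\delta^{-1},\delta)J$. This is
(\ref{dualU}), and (\ref{dual}) follows.

An arbitrary irrational $\tau$ is a limit of numbers of bounded type, and
we define $B_\tau$ as a limit of a subsequence of the corresponding
matrices, using (\ref{Bbound}). For large $\Im u$, relations (\ref{dual})
pass to the limit by Worpitzky's theorem. They extend to $\Im u>0$ by
analytic continuation.
\eop

Now we iterate Theorem 3. Put $\tau_0=\tau$, $\tau_{k+1}=\tau_k'$,
$q_k=e(\tau_k)$, and $\ell_k=\tau_0\cdots\tau_{k-1}$, $\ell_0=1$. Then
$\ell_k=[1/\tau_k]\,\ell_{k+1}+\ell_{k+2}$, so $\ell_{k+2}\leq\ell_k/2$.

We define partitions $\mathcal I_k$ of $[0,1)$ into {\em long} intervals
of length $\ell_k$ and {\em short} ones of length $\ell_{k+1}$. The partition
$\mathcal I_0$ consists of one long interval. To get $\mathcal I_{k+1}$, cut
every long interval of $\mathcal I_k$, starting from the left, into
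$[1/\tau_k]$ intervals of length $\ell_{k+1}$ and one of length $\ell_{k+2}$.
The short intervals of $\mathcal I_k$ become long intervals of
$\mathcal I_{k+1}$. Each short interval is preceded by a long one, so
$\mathcal I_k$ has at most $2/\ell_k$ intervals, and at least $1/(2\ell_k)$
of them are long.

For $I\in\mathcal I_k$ with the left end $x_I$, we introduce the coordinate
$\zeta_I=(u-x_I)/\ell_k$. If $I_0\supset I_1\supset\cdots\supset I_k=I$,
$I_j\in\mathcal I_j$, then $\zeta_{I_j}/\tau_j-\zeta_{I_{j+1}}$ is an integer.
So, with
$$M_I=B_{\tau_0}(\zeta_{I_0})\cdots B_{\tau_{k-1}}(\zeta_{I_{k-1}}),$$
Theorem 3 gives
\begin{equation}\label{iter}
H_q(e(u))=M_I\cdot f_k(\zeta_I),
\end{equation}
where $f_k(\zeta)$ is $H_{q_k}(e(\zeta))$ for even $k$ and
$K_{q_k}(e(\zeta))$ for odd $k$. For $\tau$ of bounded type we also have
\begin{equation}\label{iterU}
U_\tau(u)=M_IU_{\tau_k}(\zeta_I)D_I,\qquad
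\log\|D_I^{\pm1}\|\leq C(1+|\zeta_I|^2),
\end{equation}
where $D_I$ is entire, and diagonal or antidiagonal. The estimate follows
from $|\zeta_{I_j}|\leq1+|\zeta_I|$ and
$\Im\zeta_{I_j}/\tau_j=(\ell_k/\ell_{j+1})\Im\zeta_I$.

The matrices $M_I$ can be very large. But most of them have bounded Riesz
mass on their own scale. To state this, put
$$n_I=\int\chi(\zeta_I)\,\Delta\log\|M_I\|,\qquad
\chi(\zeta)=(1+|\zeta|^2)^{-3},$$
where the Laplacian is regarded as a positive measure.

\stm{Lemma.} {\em The sum $S_k$ of $n_I$ over $I\in\mathcal I_k$ is at most
$C/\ell_k$.}

\prf{Proof.} We use two estimates. First, if $I'\in\mathcal I_j$ and
$j\leq k$, then
\begin{equation}\label{chi}
\sum_{I\in\mathcal I_k,\ I\subset I'}\chi(\zeta_I)\leq C\chi(\zeta_{I'}).
\end{equation}
For $|\zeta_{I'}|\leq2$ this holds because a segment of length $\ell_k$
contains at most three points $x_I$. For $|\zeta_{I'}|>2$ there are at most
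$C\ell_j/\ell_k$ terms, and $|\zeta_I|\geq\ell_j|\zeta_{I'}|/(2\ell_k)$ in each.

Second, a factor $B$ with determinant $1$ changes $\log\|M\|$ by at most
$\log\|B\|$. We transfer the Laplacian to $\chi$ and use (\ref{Bbound}).
It follows that for $I\in\mathcal I_k$ and $i\leq k$, appending a factor
$B_{\tau_i}(\zeta_{I_i})$ to one of our products $M$ changes
$\int\chi(\zeta_I)\Delta\log\|M\|$ by at most $C/\tau_i$.

Removing the last $k-j$ factors from each $M_I$, and then using
(\ref{chi}), we obtain
\begin{equation}\label{S1}
S_k\leq C_1S_j+\frac{C_1}{\ell_k}\sum_{i=j}^{k-1}\frac1{\tau_i}.
\end{equation}
All intervals of $\mathcal I_j$ which lie in one interval of
$\mathcal I_{j-1}$ have the same matrix. So for a single step we can use
(\ref{chi}) first, and remove the last factor afterwards. This gives
\begin{equation}\label{S2}
S_j\leq C_1S_{j-1}+\frac{C_1}{\ell_{j-1}\tau_{j-1}}
=C_1S_{j-1}+\frac{C_1}{\ell_j}.
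\end{equation}
Here $C_1\geq1$ is an absolute constant. Given $k$, let $j$ be the least
index for which $\ell_k/\ell_j>1/(2C_1^2)$. Then the sum in (\ref{S1}) is
bounded by an absolute constant. If $j=0$ we are done, since $S_0=0$.
Otherwise (\ref{S1}) and (\ref{S2}) give
$\ell_kS_k\leq\frac12\ell_{j-1}S_{j-1}+C$, and the Lemma follows by induction.
\eop

The Lemma will be used as follows. Take a sequence of intervals $I$ with
bounded $n_I$, and consider each $M_I$ as a function of its own variable
$\zeta=\zeta_I$ in the disc $|\zeta|<5$. There $\log\|M_I\|$ is the sum of a
harmonic function and the logarithmic potential of a measure of bounded
mass. These potentials are bounded from above, and bounded in $L^1$.
So there are holomorphic scalar functions $E_I$ without zeros such that,
along a subsequence,
\begin{equation}\label{lim}
E_IM_I\to M\not\equiv0\quad\mbox{locally uniformly in}\quad|\zeta|<5.
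\end{equation}

\prf{Proof of Theorem 2.} Suppose first that $\tau$ is not of bounded type,
so $\tau_k\to0$ along a subsequence, and assume that $H$ is normal. By the
Lemma we can choose $I\in\mathcal I_k$ with $n_I\leq C$. We may assume
that (\ref{lim}) holds, and that the functions
$h_k(\zeta)=H(e(x_I+\ell_k\zeta))$ converge in the upper half-plane to a
limit $h$. Let $\zeta_0=1/2+i(\log4)/(2\pi)$, so that $e(\zeta_0)=-1/4$.
Choose a number $b\neq h(\zeta_0)$ for which the row $\omega=(1,-b)M$ is not
identically zero, and put $\omega_k=(1,-b)E_IM_I$.

For large $k$ we have $h_k\neq b$ in a fixed disc around $\zeta_0$. By
(\ref{iter}), this means that $\omega_k(\zeta)$ does not annihilate the line
in $\C^2$ which represents $f_k(\zeta)$. Since
\begin{equation}\label{fk}
f_k(\zeta-\tau_k)=A(z)\cdot f_k(\zeta),\qquad z=e(\zeta),
\end{equation}
the same is true, in a smaller disc, for the rows
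$$\omega_k(\zeta-\tau_k)A(z)\quad\mbox{and}\quad
\omega_k(\zeta-2\tau_k)A(z/q_k)A(z).$$
Our three rows converge to $\omega,\ \omega A$ and
$\omega A^2=\omega A+z\omega$. The eigenvalues of $A$ are
$(1\pm\sqrt{1+4z})/2$, and they are not single-valued in any punctured
neighborhood of $\zeta_0$. So $\omega A$ is not identically proportional to
$\omega$, and the three limit rows are pairwise independent in some
punctured disc around $\zeta_0$. On compact subsets of this punctured disc,
$f_k$ thus omits three functions whose limits are everywhere distinct.
By Montel's theorem a subsequence of $f_k$ converges there. By (\ref{fk}),
the limit $f$ satisfies $f=1+z/f$, so $2f-1$ is a single-valued square
root of $1+4z$. This contradiction proves the first statement.

Now let $\tau$ be of bounded type; the constants may depend on $\tau$.
Take any sequence of intervals with $n_I\leq L$. Along a subsequence,
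(\ref{lim}) holds, the corresponding $\tau_k$ converge to a number $\tau_*$
of bounded type, and $D_I\to D$, where $D$ is entire and invertible.
By (\ref{iterU}),
\begin{equation}\label{V}
E_I(\zeta)U_\tau(x_I+\ell_k\zeta)\to V(\zeta)=M(\zeta)U_{\tau_*}(\zeta)D(\zeta)
\end{equation}
in the upper half of the disc $|\zeta|<5$. We prove that {\em no column of
$V$ vanishes identically, and $V$ is not a scalar function times a
constant matrix.}

Let $\omega\not\equiv0$ be a row of $M$, and $v_1,v_2$ the columns of
$U_{\tau_*}$. If $\omega v_1\equiv0$ or $\omega v_2\equiv0$, then
$H_{e(\tau_*)}$ or $K_{e(\tau_*)}$ extends meromorphically across the unit
circle, which is impossible. This proves the first assertion.

If the second one fails, then $\kappa=\omega v_1/\omega v_2$ is a constant
times the ratio of the non-zero entries of $D$. So $\kappa$ extends to an
entire function without zeros. By (\ref{U}), replacing $\omega$ by
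$\omega(\zeta-1)$ or by $\omega(\zeta-\tau_*)A(e(\zeta))$ transforms $\kappa$ into
$$\kappa(\zeta-1)\quad\mbox{or}\quad-e(-\zeta)\kappa(\zeta-\tau_*),$$
respectively. If the square of the first operation fixes $\kappa$, then
$\kappa$ is bounded on the line $\Im\zeta=1$, and the second operation
multiplies its supremum on this line by $e^{2\pi}$. So the square of at
least one of the operations does not fix $\kappa$. Applying this operation
$0$, $1$ and $2$ times, we get three rows $\omega_i$ holomorphic in
$|\zeta|<3$, and three distinct entire functions $\kappa_i$, such that
$\omega_iU_{\tau_*}$ is proportional to $(\kappa_i,1)$. These conditions
determine $U_{\tau_*}$, up to a scalar factor, as a rational function of the
$\omega_i$ and $\kappa_i$. So again $H_{e(\tau_*)}$ extends across the circle.
Both assertions are proved.

Let $v$ be the first column of $U_\tau$, and
$$\mu(y)=\int_0^1\log\|U_\tau(x+iy)\|\,dx,\qquad
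\mu_1(y)=\int_0^1\log\|v(x+iy)\|\,dx.$$
The entries of $v$ have no common zeros, so
$\mu_1(y)=T(e^{-2\pi y},H)+O(1)$.

By the second assertion, $\log\|V\|$ is not harmonic in any open set.
Hence there is $c(L)>0$ such that, whenever $n_I\leq L$, the measure
$\Delta\log\|U_\tau\|$ of the square $0<\Re\zeta_I<1,\ 1<\Im\zeta_I<2$ is at
least $c(L)$. By the Lemma, for a suitable fixed $L$ this applies to at
least $1/(4\ell_k)$ long intervals of $\mathcal I_k$, and their squares are
disjoint. The measure of the half-strip $0<\Re u<1,\ \Im u>y$ equals
$-\mu'(y)$. As $\ell_{k+1}\geq c\ell_k$, we obtain $-\mu'(y)\geq c/y$ for
$y<1$, and
\begin{equation}\label{mu}
\mu(y)\geq c\log(1/y).
\end{equation}

It remains to compare $\mu_1$ with $\mu$. On the line $\Im u=\ell_k$,
$k\geq1$, we have
$$0\leq\log\|U_\tau\|-\log\|v\|\leq2\log\|U_\tau\|\leq Ck.$$
Here we used $\det U_\tau=1$, (\ref{Bbound}) and (\ref{iterU}). Let now $L$ be
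arbitrary. If $n_I\leq L$, the integral of $\log\|U_\tau\|-\log\|v\|$ over
$I+i\ell_k$ is at most $C(L)\ell_k$. This follows from (\ref{V}) and the
first assertion: when holomorphic functions converge to a limit which is
not identically zero, the logarithms of their moduli are bounded in $L^1$
on every compact segment. The intervals with $n_I>L$ have total length at
most $C/L$, by the Lemma. Therefore
$$\mu(\ell_k)-\mu_1(\ell_k)\leq C(L)+Ck/L.$$
Since $k\leq1+2\log_2(1/\ell_k)$, for sufficiently large $L$ this and
(\ref{mu}) give $\mu_1(\ell_k)\geq c\log(1/\ell_k)$ for all large $k$.
The characteristic is increasing, and $\ell_{k+1}\geq c\ell_k$, so
(\ref{growth}) follows.
\eop

Our proof finds the asymmetry near the unit circle, and unlike the
argument in \cite{L}, it does not exhibit an explicit smaller disc in
which convergence fails. We do not know whether there is one number $r<1$
such that, for all irrational $\tau$, every subsequence of convergents
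already fails in $|z|<r$.

\begin{thebibliography}{99}
\bibitem{AK} J. E. Andersen and R. Kashaev, A TQFT from quantum
Teichm\"uller theory, Comm. Math. Phys. 330 (2014), 887--934.
\bibitem{BGW} G. A. Baker, J. L. Gammel and J. G. Wills, An investigation
of the applicability of the Pad\'e approximant method, J. Math. Anal.
Appl. 2 (1961), 405--418.
\bibitem{Br} R. Brody, Compact manifolds and hyperbolicity, Trans. Amer.
Math. Soc. 235 (1978), 213--219.
\bibitem{B1} V. I. Buslaev, On the Baker--Gammel--Wills conjecture in the
theory of Pad\'e approximants, Sb. Math. 193 (2002), 811--823.
\bibitem{B2} V. I. Buslaev, Convergence of the Rogers--Ramanujan continued
fraction, Sb. Math. 194 (2003), 833--856.
\bibitem{BB} V. I. Buslaev and S. F. Buslaeva, On the Rogers--Ramanujan
periodic continued fraction, Mat. Zametki 74 (2003), 827--837.
\bibitem{BF} V. S. Buslaev and A. A. Fedotov, On the difference equations
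with periodic coefficients, Adv. Theor. Math. Phys. 5 (2001), 1105--1168.
\bibitem{CY} W. Cherry and Z. Ye, Nevanlinna's theory of value
distribution, Springer, Berlin, 2001.
\bibitem{CG} T. Czubiak and G. Gundersen, Meromorphic functions that share
pairs of values, Complex Variables 34 (1997), 35--46.
\bibitem{F} L. D. Faddeev, Discrete Heisenberg--Weyl group and modular
group, Lett. Math. Phys. 34 (1995), 249--254.
\bibitem{FS} A. Fedotov and F. Sandomirskiy, An exact renormalization
formula for the Maryland model, Comm. Math. Phys. 334 (2015), 1083--1099.
\bibitem{GK} S. Garoufalidis and R. Kashaev, From state integrals to
$q$-series, Math. Res. Lett. 24 (2017), 781--801.
\bibitem{H} W. K. Hayman, Meromorphic functions, Clarendon Press,
Oxford, 1964.
\bibitem{KL} A. Knopfmacher and D. S. Lubinsky, Mathematica evidence that
Ramanujan kills Baker--Gammel--Wills, Appl. Math. Comput. 128 (2002),
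289--302.
\bibitem{LP} A. J. Lohwater and Ch. Pommerenke, On normal meromorphic
functions, Ann. Acad. Sci. Fenn. Ser. A I, no. 550 (1973).
\bibitem{L} D. S. Lubinsky, Rogers--Ramanujan and the Baker--Gammel--Wills
(Pad\'e) conjecture, Ann. of Math. 157 (2003), 847--889.
\bibitem{LS} D. S. Lubinsky and E. B. Saff, Convergence of Pad\'e
approximants of partial theta functions and the Rogers--Szeg\H{o}
polynomials, Constr. Approx. 3 (1987), 331--361.
\end{thebibliography}
\end{document}
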